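# A second-moment proof of the Hall–Jin theorem on higher criticism under strong dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hall and Jin showed that when Gaussian noise has dependence range $n^\kappa$, higher criticism attains the Ingster–Donoho–Jin detection boundary for the effective sample size $n^{1-\kappa}$. Their argument rests on two families of moment bounds of all even orders. We give a complete proof, about a page long, from a one-line variance bound and the inequalities of Cauchy–Schwarz and Chebyshev. It needs only pairwise independence at large lags. We also determine exactly which ranges of thresholds the theorem requires.

## 1. The theorem

Fix $0\le\kappa<1$, and put $\ell=n^\kappa$ and $N=n/\ell$. For each $n\ge 2$, the noise $X=(X_1,\dots,X_n)$ satisfies:

**(D)** Each $X_i$ is standard normal, and $X_i$ and $X_j$ are independent whenever $|i-j|\ge\ell$.

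This includes the model of Hall and Jin [HJ08], a stationary Gaussian sequence with autocovariance $\max(0,1-|k|^\alpha n^{-\alpha_0})$ and $\kappa=\alpha_0/\alpha<1$.

Let $\Phi$ be the standard normal distribution function and $\bar\Phi=1-\Phi$. For a data vector $Y$, put
$$
Z_Y(t)=\frac{\#\{i:Y_i>t\}-n\bar\Phi(t)}{\sqrt{n\Phi(t)\bar\Phi(t)}}.
$$
Higher criticism is the supremum of $Z_Y(t)$ over $|t|\le t_n$. As in [HJ08], we assume:

**(T)** $t_n\ge0$ and $N\bar\Phi(t_n)\ge c$ for a constant $c>0$.

Fix $\frac12<\beta<1$ and $r>0$. Under the alternative,
$$
Y_i=X_i+\nu\,\mathbf 1\{i\in J\},\qquad \nu=\sqrt{2r\log N},\qquad |J|=m\sim \ell N^{1-\beta}.
$$
The set $J$ may be any deterministic set of this size, or any random one independent of $X$. Write $\mathrm{hc}_n^{\rm sig}=\sup_{|t|\le t_n}Z_Y(t)$. The detection boundary is
$$
\rho^*(\beta)=\begin{cases}\beta-\frac12,&\frac12<\beta\le\frac34,\\[2pt](1-\sqrt{1-\beta})^2,&\frac34<\beta<1.\end{cases}
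$$

The main result of [HJ08], Theorems 3.5 and 3.7 there, is that higher criticism separates the two hypotheses when $r>\rho^*(\beta)$:
$$
P\Big(\sup_{|t|\le t_n}|Z_X(t)|>n^{(\kappa+\eta)/2}\Big)\to0\quad\text{for every }\eta>0,\tag{1}
$$
$$
P\big(\mathrm{hc}_n^{\rm sig}>n^{\kappa/2+\delta}\big)\to1\quad\text{for all sufficiently small }\delta>0.\tag{2}
$$

The printed statement of (2) bounds $t_n$ only from above, by (T). It tacitly assumes that $t_n$ is also large enough, as it is for the choice $\bar\Phi(t_n)=1/N$ made in Section 4 of [HJ08]. To treat every sequence allowed by (T), define
$$
s=\liminf_{n\to\infty}\frac{t_n^2}{2\log N},\qquad
f(q)=\frac{1+q}{2}-\beta-(\sqrt q-\sqrt r)_+^2,\qquad
\gamma=\max_{0\le q\le s}f(q),
$$
where $u_+=\max(u,0)$. Condition (T) gives $s\le1$, and Hall and Jin's choice has $s=1$.

**Theorem 1.** *Assume (D) and (T).*

*(a) We have $E\sup_{|t|\le t_n}Z_X(t)^2\le Cn^\kappa(\log n)^3$, where $C$ depends only on $c$. In particular, (1) holds.*

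*(b) If $\gamma>0$, then (2) holds for every $0<\delta<(1-\kappa)\gamma$.*

*(c) If $s=1$, then $\gamma>0$ exactly when $r>\rho^*(\beta)$.*

Section 4 shows that (2) is false when $\gamma\le0$. So Theorem 1 proves the Hall–Jin statement in every case in which it is true.

## 2. Previous work and what is new

For independent noise, the boundary is due to Ingster [I97], and Donoho and Jin [DJ04] showed that higher criticism attains it. Their null bound comes from the limit theory of the normalized uniform empirical process.

The only proof of (1) and (2) under strong dependence that I know of is the original one. It uses a bound on every even moment of the centered exceedance count (Lemma 5.3 of [HJ08]), and a second such family of bounds for the contribution of the signals (display (5.13) there). Both are stated without proof. Each is followed by a union bound over a polynomially fine grid.

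The standard way to obtain such concentration is to split the sample into independent subsequences and apply an exponential inequality to each [H63, J04]. Hall and Jin [HJ10] treat higher criticism for banded correlations of logarithmic bandwidth. Arias-Castro, Candès and Plan [ACP11] use second moments for weakly correlated designs, but restrict the statistic to a small discrete set of thresholds. Hou [H19] bounds the empirical process of dependent Gaussian variables by Hermite expansions and chaining. Qiu [Q25] finds the null limit law of higher criticism under fast mixing, by Gaussian approximation.

What is new here is that **the variance alone suffices**, for the unmodified statistic.

- Both families of moment bounds become unnecessary. The proof uses no moment above the second, no exponential inequality, no splitting or blocking of the sample, and no theorem about empirical processes.
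- The result is stronger. Stationarity and joint normality are dropped, the factor $n^{\eta/2}$ in (1) becomes $O_P((\log n)^{3/2})$, and the condition on $t_n$ in (2) is exact.

Two ideas are borrowed. The binary decomposition in Lemma 2 is the classical device of Rademacher [R22] and Menshov [M23], applied here to thresholds and with weights. Using Chebyshev's inequality at a single threshold in (b) follows [DJ04].

## 3. Proof of Theorem 1

### The variance bound

Let $S=\sum_iB_i$, where $B_i$ is the indicator of an event determined by $X_i$. Then
$$
\operatorname{var}S\le3\ell\,ES.\tag{3}
$$
Indeed, $\operatorname{cov}(B_i,B_j)\le EB_i$, and for each $i$ this covariance is nonzero for at most $2\ell+1\le3\ell$ values of $j$. This is the only place where independence is used.

### From one threshold to all thresholds

Let $K$ be the number of binary digits of $n$. Then $K=O(\log n)$ and $\sum_{h\le n}1/h\le K$.

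**Lemma 2.** *Let $Y_i=X_i+\theta_i$ for arbitrary constants $\theta_i$. Put $S(t)=\#\{i:Y_i>t\}$ and $\mu(t)=ES(t)$. Then*
$$
R=\sup_{t\in\mathbb R}\frac{|S(t)-\mu(t)|}{\sqrt{1+\mu(t)}}\qquad\text{satisfies}\qquad ER^2\le8\ell K^3 .
$$
*The same holds, with the same proof, if $S(t)$ counts the $Y_i\ge t$.*

*Proof.* The function $\mu$ is a decreasing bijection from $[-\infty,\infty]$ to $[0,n]$. Use $x=\mu(t)$ as the variable, and put $D(x)=S(t)-x$. Then $D(0)=0$, and $D(x)+x$ is nondecreasing. An increment of $D$ is the centered count of the $Y_i$ in an interval, so (3) gives
$$
E\big(D(b)-D(a)\big)^2\le3\ell(b-a)\qquad(0\le a\le b\le n).
$$

Call an interval $(a,b]\subset(0,n]$ *dyadic* if it equals $((h-1)2^k,h2^k]$ for integers $h\ge1$ and $0\le k<K$. The binary expansion of an integer $j\le n$ cuts $(0,j]$ into at most $K$ dyadic intervals, each with $b\le j$. For example, $(0,13]=(0,8]\cup(8,12]\cup(12,13]$. By Cauchy–Schwarz,
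$$
M^2:=\max_{1\le j\le n}\frac{D(j)^2}{j}\le K\sum_{(a,b]\text{ dyadic}}\frac{\big(D(b)-D(a)\big)^2}{b}.
$$
Since $(b-a)/b=1/h$, taking expectations gives
$$
EM^2\le K\sum_{k=0}^{K-1}\sum_{h=1}^{n}\frac{3\ell}{h}\le3\ell K^3 .
$$

For real $x\in[0,n]$, monotonicity gives $D(\lfloor x\rfloor)-1\le D(x)\le D(\lceil x\rceil)+1$. Hence $|D(x)|\le1+M\sqrt{1+x}$. Thus $R\le1+M$, and $ER^2\le2+6\ell K^3\le8\ell K^3$. ∎

### Proof of (a)

Apply Lemma 2 with all $\theta_i=0$. For $0\le t\le t_n$ we have $\mu(t)=n\bar\Phi(t)\ge c$ and $\Phi(t)\ge\frac12$. Therefore
$$
Z_X(t)^2\le2(1+1/c)R^2 .
$$
For $-t_n\le t\le0$, the numerator of $-Z_X(t)$ is $\#\{i:-X_i\ge|t|\}-n\bar\Phi(|t|)$. The same argument applies, since $-X$ also satisfies (D). Adding the two bounds proves the moment estimate, and Markov's inequality gives (1). ∎

### Proof of (b)

Condition on $J$. None of the bounds below depends on its value. We use the usual normal tail estimate
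$$
\bar\Phi\big(u\sqrt{2\log N}\big)=N^{-u_+^2+o(1)},\qquad\text{uniformly for }u\text{ in bounded sets}.\tag{4}
$$

Since $f$ is continuous and $f(0)<0$, we can choose $0<q<s$ with $(1-\kappa)f(q)>\delta$. Put $t=\sqrt{2q\log N}$, so that $t\le t_n$ for large $n$. The count $S(t)=\#\{i:Y_i>t\}$ has mean $x+w$, where
$$
x=n\bar\Phi(t),\qquad w=m\{\bar\Phi(t-\nu)-\bar\Phi(t)\}.\tag{5}
$$
By (4), and because $(\sqrt q-\sqrt r)_+^2<q<1$,
$$
\frac x\ell=N^{1-q+o(1)}\to\infty,\qquad
\frac w\ell=N^{1-\beta-(\sqrt q-\sqrt r)_+^2+o(1)},\qquad
\frac{w}{\sqrt{\ell x}}=N^{f(q)+o(1)}\to\infty .
$$
The two limits imply $w/\ell\to\infty$. So (3) and Chebyshev's inequality give
$$
P\Big(S(t)-x<\frac w2\Big)\le\frac{12\ell(x+w)}{w^2}=\frac{12\ell x}{w^2}+\frac{12\ell}{w}\to0 .
$$
Outside this event, for large $n$,
$$
\mathrm{hc}_n^{\rm sig}\ge Z_Y(t)\ge\frac{w}{2\sqrt x}=\sqrt\ell\,N^{f(q)+o(1)}>n^{\kappa/2+\delta}.\qquad∎
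$$

### Proof of (c)

We have $f'(q)=\min(1,\sqrt{r/q})-\frac12$, so $f$ increases up to $q=4r$ and decreases afterwards. For $s=1$ this gives
$$
\gamma=f(\min(4r,1))=\begin{cases}r-\beta+\frac12,&r\le\frac14,\\[2pt]1-\beta-(1-\sqrt r)_+^2,&r\ge\frac14.\end{cases}
$$
As a function of $r$, this is strictly increasing on $(0,1]$, constant for $r\ge1$, and zero at $r=\rho^*(\beta)<1$. ∎

This completes the proof of Theorem 1. The remaining sections are complements and are not needed for it.

## 4. The condition $\gamma>0$ is necessary

**Proposition 3.** *Assume (D) and (T), and let $\delta>(1-\kappa)\gamma_+$. Along any subsequence on which $t_n^2/(2\log N)\to s$,*
$$
P\big(\mathrm{hc}_n^{\rm sig}>n^{\kappa/2+\delta}\big)\to0 .
$$

*Proof.* Condition on $J$. Let $R$ be the variable of Lemma 2 for $Y$, and let $R'$ be the one for $-Y$ with the weak inequality. Below, $C$ denotes constants depending only on $c$.

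For $0\le t\le t_n$, define $x$ and $w$ by (5), and put $g=w/\sqrt{\ell x}$. Since $w\le m\bar\Phi(t-\nu)$, estimate (4) and the continuity of $f$ give $g\le N^{\gamma+o(1)}$ uniformly in $t$. By (T) we have $x\ge c\ell$, so $w/x\le g/\sqrt c$. Hence
$$
Z_Y(t)\le\frac{w+R\sqrt{1+x+w}}{\sqrt{x/2}}\le C(\sqrt\ell+R)(1+g).
$$

For $-t_n\le t\le0$, put $y=n\Phi(t)\ge c$. The numerator of $Z_Y(t)$ is $y-\#\{i:Y_i\le t\}$, and this count has mean between $y-m\Phi(t)$ and $y$. Hence
$$
Z_Y(t)\le\frac{m\Phi(t)+R'\sqrt{1+y}}{\sqrt{y/2}}\le C\Big(\frac m{\sqrt n}+R'\Big).
$$
Here $m/\sqrt n\sim\sqrt\ell\,N^{1/2-\beta}=o(\sqrt\ell)$.

Together these give $\mathrm{hc}_n^{\rm sig}\le(\sqrt\ell+R+R')\,N^{\gamma_++o(1)}$. Lemma 2 and Markov's inequality finish the proof. ∎

Thus (2) fails whenever $\gamma\le0$, and the constant $(1-\kappa)\gamma$ in Theorem 1(b) cannot be increased.

For example, $t_n=(\log N)^{1/4}$ satisfies (T) and tends to infinity, but has $s=0$ and $\gamma=\frac12-\beta<0$ for every $r$. So a lower bound on $t_n$ must be read into Theorem 3.7 of [HJ08]. Proposition 3 also covers the failure of (2) below the boundary, which is asserted in Remark 3.4 there.

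## 5. Two further remarks

### Infinite dependence range

Theorem 1 and Proposition 3 use only the normal marginals and (3). They therefore hold for any standardized jointly Gaussian noise whose correlations satisfy $\max_i\sum_j|\rho_{ij}|\le3\ell$. An example is $\rho_{ij}=e^{-|i-j|/\ell}$, for which no two observations are independent.

To check (3), use Gebelein's inequality [G41]. It says that square-integrable functions of two jointly normal variables with correlation $\rho$ have correlation at most $|\rho|$ in absolute value. This gives $\operatorname{cov}(B_i,B_j)\le|\rho_{ij}|(EB_i+EB_j)/2$, and summing gives (3).

### The block theorems

Hall and Jin explain their result by showing that exceedances occur in blocks (Theorems 3.2 and 3.3 of [HJ08]). They prove this by an induction over scales. The following direct argument gives both theorems.

**Proposition 4.** *In the Gaussian model of [HJ08], for every real $t$ and every integer $k\ge1$,*
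$$
P\big(\text{the indicators }\mathbf 1\{X_i>t\},\ 1\le i\le k,\text{ are not all equal}\big)\le k\,n^{-\alpha_0/2}e^{-t^2/2}.
$$

*Proof.* Write the lag-one correlation as $1-n^{-\alpha_0}=\cos\varphi$, with $0\le\varphi\le\pi/2$. In polar coordinates, $(X_i,X_{i+1})$ has the law of $(T\cos\Theta,\,T\cos(\Theta-\varphi))$. Here $\Theta$ is uniform on the circle and independent of $T\ge0$, and $P(T>|t|)=e^{-t^2/2}$.

If $T<|t|$, the two indicators agree. Given $T>|t|$, they indicate that $\Theta$ lies in an arc and in its rotation by $\varphi$. They therefore differ with conditional probability at most
$$
\frac{2\varphi}{2\pi}\le\sin\frac\varphi2=\sqrt{n^{-\alpha_0}/2}.
$$
Sum over the $k-1$ neighboring pairs. ∎

Taking $k=\lfloor n^\lambda\rfloor$ gives the error bound $O(n^{\lambda-\alpha_0/2+\eta}e^{-t^2/2})$ of Theorem 3.2. Taking $k=n$ gives the bound $O(n^{1-\alpha_0/2+\eta}e^{-t^2/2})$ of Theorem 3.3. Both hold with $\eta=0$.
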